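\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Normalized solutions to Born-Infeld type problems]
{Normalized solutions to Born-Infeld type problems:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

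\begin{abstract}
Baldelli, Mederski and Pomponio proved that a class of singular quasilinear
equations, which contains the Born-Infeld equation, has nonnegative radial
solutions of every prescribed mass when the nonlinearity is a mass subcritical
power. We give a short and self-contained proof for the whole class. A dilation
removes the mass constraint, and an explicit competitor shows that the minimizer
of the energy solves the equation. The proof needs no truncation, no
concentration-compactness, no multiplier rule and no elliptic regularity. For
large masses it also covers the mass critical and mass supercritical cases.
\end{abstract}

\maketitle

\section{Introduction}

In the electrodynamics of Born and Infeld \cite{BI}, the strength of an
electrostatic field cannot exceed a fixed value, and a point charge carries only
a finite amount of energy. The role of the Laplacian is taken by
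\[
\Qc(u)=-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right),
\]
which also measures the mean curvature of a spacelike graph in
Lorentz-Minkowski space \cite{BS}. We refer to \cite{BDP} for the equation
$\Qc(u)=\varrho$ with a given charge $\varrho$, and to \cite{BIM,BDD,BIMM,MP}
for the nonlinear equation $\Qc(u)=g(u)$. In both cases the energy is defined
only when $|\n u|\le1$ and it is not smooth, so it is not clear that a minimizer
satisfies the equation.

This note deals with {\em normalized solutions}, whose $L^2$-norm is a given
number $\rho>0$. We look for a function $u$ and a number $\lambda$ such that
\begin{equation}\label{P}\tag{${\mathcal P}_a$}
\begin{cases}
-\dv\big(a(|\n u|^2)\n u\big)=|u|^{p-2}u-\lambda u \qquad & \text{in }\RN,\\
u(x)\to 0 & \text{as }|x|\to+\infty,\\
\irn|u|^2\,dx=\rho^2,
\end{cases}
\end{equation}
where $p>2$ and
\begin{enumerate}[label=(a\arabic*),ref=a\arabic*,start=0]
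\item\label{a0} $a:[0,1)\to(0,+\infty)$ is continuous;
\item\label{a1} $a(s)\to+\infty$ as $s\to1^-$;
\item\label{a2} $a$ is nondecreasing.
\end{enumerate}
The choice $a(s)=(1-s)^{-1/2}$ gives $\Qc$. Non-integrable coefficients, such as
$a(s)=(1-s)^{-1}$, are allowed as well.

Baldelli, Mederski and Pomponio \cite[Theorem 1.1]{BMP} solved \eqref{P} for
every $\rho>0$ in the {\em $L^2$-subcritical case} $p<2+4/N$, assuming also that
$N\ge3$ and $a\in\cC^1(0,1)$. Their solution is nonnegative and radial. It lies
in the completion $\X$ of $\cC_0^\infty(\RN)$ in the norm
$\|u\|_2+\|\n u\|_2+\|\n u\|_q$, where $q>N$. Our purpose is to give an
elementary proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Assume \eqref{a0}--\eqref{a2}, $N\ge2$ and $2<p<2+\frac4N$. For every $\rho>0$,
problem \eqref{P} has a nonnegative radial solution $u\in\cC^1(\RN)$ with
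$\lambda>0$ and $\|\n u\|_\infty<1$. Moreover, $u\in\X$ for every choice of
$q\in[2,+\infty)$, and the equation holds both pointwise and weakly, with test
functions in $H^1(\RN)\supset\X$.
\end{theorem}

The proof in \cite{BMP} truncates $a$, as in \cite{BDD,MP}, and so passes through
a problem of $(2,q)$-type. That problem is solved by means of Ekeland's principle,
strict subadditivity, Lions' lemma, a.e.\ convergence of gradients, the
Brezis-Lieb lemma and symmetrization. The truncation is then removed with the help
of $\cC^{1,\alpha}$ regularity theory and of estimates that are uniform in the
truncation parameter.

For the single operator $\Qc$, but for more general nonlinearities, Mederski and
Zeng \cite{MZ1} recently found a proof without truncation. They select the mass by
studying the least action as a function of $\lambda$, and they rely on the ground
states of \cite{BIM} and on the regularity theory of \cite{BIMM}. In \cite{MZ2},
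which concerns $\Qc$ with $p\ge 2N/(N-2)$, they minimize directly at fixed mass,
and they reach the equation through an abstract nonsmooth multiplier rule and the
same regularity theory.

We also minimize the untruncated energy, but among radial functions. Beyond
calculus and basic integration theory, we use only the Arzel\`a-Ascoli theorem,
weak compactness in $L^2$, and the weak lower semicontinuity of convex lower
semicontinuous functionals. There are two steps.
\begin{enumerate}[label=(\roman*)]
\item The dilation $v\mapsto tv(\cdot/t)$ adjusts the mass and leaves the slopes
unchanged. It turns the constrained problem into the inequality \eqref{key}, which
holds at all masses. This one inequality prevents the loss of mass and produces
$\lambda$.
\item Integrating the radial equation once tells us which slope the minimizer ought
to have, and this slope lies in $(-1,1)$ by construction. We use it in a ball to
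build a competitor. Strict convexity forces the competitor to be the minimizer
itself. This gives the equation and the regularity together.
\end{enumerate}

The ingredients have precedents. The dilation is the one used in
\cite{BIM,MZ1,MZ2}, and trading a constraint for a sharp inequality by scaling is
classical for homogeneous problems, cf.\ \cite{W}. Lemma \ref{decay} is a Lipschitz
variant of the radial lemma of Strauss \cite{S}; the $L^\infty$ bound that it
contains is in \cite[Lemma A.1]{MZ1}. The variational inequality \eqref{vi}
expresses criticality in the sense of Szulkin \cite{Sz}. Step (ii) adapts an idea
of Brezis and Mawhin \cite{BM}, who compare a minimizer with the solution of an
auxiliary problem with frozen right-hand side; see \cite{BJM} for radial Neumann
problems. Radial minimizers with a given source are studied in \cite{ACPR,BDP,LZ}.
What we add is the double use of \eqref{key} and its combination with a local,
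explicit form of that comparison. The proof does not rely on any result from these
papers.

The restriction $p<2+4/N$ serves only to make the infimum of the energy negative.
Hence we also obtain the following.

\begin{theorem}\label{large}
Assume \eqref{a0}--\eqref{a2}, $N\ge2$ and $p\ge2+\frac4N$. There is $\rho_0>0$
such that the conclusions of Theorem \ref{main} hold for every $\rho>\rho_0$.
\end{theorem}

The $L^2$-supercritical case was left open in \cite{BMP}. For the operator $\Qc$
and $N\ge3$, existence for large masses is due to \cite{MZ1,MZ2}, where much more
is proved about the thresholds.

Section \ref{prel} sets up the admissible class and proves a compactness lemma.
The minimizer is found in Section \ref{min}. Theorems \ref{main} and \ref{large}
are proved in Sections \ref{sub} and \ref{super}, respectively.

\section{Preliminaries}\label{prel}

From now on $N\ge2$, $p>2$, $\rho>0$, and \eqref{a0}--\eqref{a2} hold. We write
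$\|\cdot\|_s$ for the norm of $L^s(\RN)$, and we identify a radial function $u$
with its profile $u(r)$, $r=|x|$. Put
\[
\phi(\tau):=a(\tau^2)\tau\quad\text{for }|\tau|<1,\qquad
\Phi(\tau):=\int_0^\tau\phi(s)\,ds\quad\text{for }|\tau|\le1 .
\]
By \eqref{a0}--\eqref{a2}, $\phi$ is an odd, strictly increasing homeomorphism of
$(-1,1)$ onto $\R$. Thus $\Phi:[-1,1]\to[0,+\infty]$ is even, convex and
continuous, it is finite on $(-1,1)$, and
\begin{equation}\label{quad}
\tfrac12a(0)\tau^2\le\Phi(\tau)\quad\text{for }|\tau|\le1,\qquad
\Phi(\tau)\le\tfrac12a(\tfrac14)\tau^2\quad\text{for }|\tau|\le\tfrac12 .
\end{equation}
For a $1$-Lipschitz function $u$ let $\Psi(u):=\irn\Phi(|\n u|)\,dx$, and define
\begin{gather*}
\K:=\big\{u\in L^2(\RN): u\text{ is radial and $1$-Lipschitz, }\Psi(u)<+\infty\big\},\\
\K_\rho:=\{u\in\K:\|u\|_2=\rho\}.
\end{gather*}
The set $\K$ and the functional $\Psi$ are convex, and $\K\subset H^1(\RN)$ by
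\eqref{quad}.

\begin{lemma}\label{decay}
There is $C=C(N)>0$ such that, for all $u\in\K$ and $r\ge0$,
\[
|u(r)|^{N+2}+r^{N-1}|u(r)|^3\le C\|u\|_2^2 .
\]
In particular, $u$ vanishes at infinity and $u\in L^s(\RN)$ for all
$s\in[2,+\infty]$.
\end{lemma}

\begin{proof}
Let $h=|u(r)|/2$. Since $u$ is $1$-Lipschitz, $|u|\ge h$ on $[r,r+h]$. If $\omega$
is the volume of the unit ball, it follows that
\[
\|u\|_2^2\ge\omega h^2\big((r+h)^N-r^N\big)\ge\omega\big(h^{N+2}+r^{N-1}h^3\big).
\qedhere
\]
\end{proof}

\begin{lemma}\label{compact}
Let $\{u_n\}\subset\K_\rho$ with $\{\Psi(u_n)\}$ bounded. Along a subsequence,
$u_n$ converges uniformly and in $L^p(\RN)$ to some $u\in\K$ with
$\|u\|_2\le\rho$ and $\Psi(u)\le\liminf_n\Psi(u_n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, the $u_n$ are bounded and vanish at infinity, uniformly in
$n$. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly on $\RN$ to
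a radial $1$-Lipschitz function $u$. Fatou's lemma gives $\|u\|_2\le\rho$, whence
\[
\|u_n-u\|_p^p\le(2\rho)^2\|u_n-u\|_\infty^{p-2}\to0 .
\]
By \eqref{quad}, $\{\n u_n\}$ is bounded in $L^2$, so $\n u_n\rightharpoonup\n u$
weakly in $L^2$. On the closed convex set
$\{V\in L^2(\RN,\RN):|V|\le1\text{ a.e.}\}$, the functional
$V\mapsto\irn\Phi(|V|)\,dx$ is convex and, by Fatou's lemma, lower semicontinuous.
It is therefore weakly lower semicontinuous, and
$\Psi(u)\le\liminf_n\Psi(u_n)<+\infty$.
\end{proof}

\section{The minimization problem}\label{min}

We consider the energy and its infimum
\[
I(u):=\Psi(u)-\frac1p\|u\|_p^p,\qquad m(\rho):=\inf_{u\in\K_\rho}I(u).
\]

\begin{lemma}\label{negative}
The level $m(\rho)$ is finite. If $p<2+\frac4N$, then $m(\rho)<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, $\|u\|_p^p\le\rho^2\|u\|_\infty^{p-2}$ is bounded on
$\K_\rho$, so $m(\rho)>-\infty$. Take a radial $v\in\cC_0^\infty(\RN)$ with
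$\|v\|_2=\rho$ and set $v_\eps(x)=\eps^{N/2}v(\eps x)$. For small $\eps>0$ we have
$|\n v_\eps|\le\frac12$. By \eqref{quad}, $v_\eps\in\K_\rho$ and
\[
m(\rho)\le I(v_\eps)\le\frac{\eps^2}2a(\tfrac14)\|\n v\|_2^2
-\frac{\eps^{N(p-2)/2}}{p}\|v\|_p^p .
\]
If $p<2+\frac4N$, then $N(p-2)/2<2$, and the right-hand side is negative for small
$\eps$.
\end{proof}

We now remove the mass constraint. For $v\in\K\setminus\{0\}$ and $t>0$, the
function $\tilde v=tv(\cdot/t)$ satisfies $\n\tilde v=(\n v)(\cdot/t)$. Hence
$\tilde v\in\K$ and
\begin{equation}\label{scale}
\|\tilde v\|_2^2=t^{N+2}\|v\|_2^2,\qquad
I(\tilde v)=t^N\Big(\Psi(v)-\frac{t^p}p\|v\|_p^p\Big).
\end{equation}
If we choose $t=t(v):=\big(\rho^2/\|v\|_2^2\big)^{1/(N+2)}$, then
$\tilde v\in\K_\rho$, and $I(\tilde v)\ge m(\rho)$ reads
\begin{equation}\label{key}
\Psi(v)\ge F(v):=\frac{m(\rho)}{t(v)^N}+\frac{t(v)^p}{p}\|v\|_p^p
\qquad\text{for all }v\in\K\setminus\{0\}.
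\end{equation}

\begin{lemma}\label{attained}
If $m(\rho)<0$, there is a nonnegative $u\in\K_\rho$ with $I(u)=m(\rho)$.
\end{lemma}

\begin{proof}
Let $\{u_n\}\subset\K_\rho$ be a minimizing sequence. Passing to $|u_n|$, we may
assume that $u_n\ge0$. Since $\|\cdot\|_p$ is bounded on $\K_\rho$, the sequence
$\{\Psi(u_n)\}$ is bounded. Lemma \ref{compact} provides a nonnegative $u\in\K$
with $\|u\|_2\le\rho$ and $I(u)\le m(\rho)<0$. In particular $u\ne0$ and
$t(u)\ge1$. If $t(u)>1$, then \eqref{key} and $m(\rho)<0$ give
$\Psi(u)>m(\rho)+\frac1p\|u\|_p^p$, that is, $I(u)>m(\rho)$, a contradiction. So
$t(u)=1$, which means that $u\in\K_\rho$.
\end{proof}

\section{\texorpdfstring{Problem \eqref{P} in the $L^2$-subcritical case}
{The subcritical case}}\label{sub}

It remains to pass from the minimizer to the equation. This step works for every
$p>2$.

\begin{proposition}\label{solves}
Let $u\in\K_\rho$ be nonnegative with $I(u)=m(\rho)<0$. Then $u$ solves \eqref{P}
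with
\begin{equation}\label{lambda}
\lambda:=\frac{2\big(\|u\|_p^p-Nm(\rho)\big)}{(N+2)\rho^2}>0,
\end{equation}
and it has all the properties listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The function $f:=u^{p-1}-\lambda u$ is radial and continuous, and it belongs to
$L^2(\RN)\cap L^\infty(\RN)$ by Lemma \ref{decay}.

\smallskip
\noindent{\sc Claim 1:} for every $v\in\K$,
\begin{equation}\label{vi}
\Psi(v)-\Psi(u)\ge\irn f\,(v-u)\,dx .
\end{equation}
Let $h=v-u$. For small $\eps>0$ we have $u+\eps h\in\K\setminus\{0\}$. By the
convexity of $\Psi$, by \eqref{key}, and because $\Psi(u)=F(u)$,
\[
\Psi(v)-\Psi(u)\ge\frac{\Psi(u+\eps h)-\Psi(u)}\eps\ge\frac{F(u+\eps h)-F(u)}\eps .
\]
The functional $F$ is a smooth function of $\|\cdot\|_2^2$ and $\|\cdot\|_p^p$, so
it is differentiable at $u$ in $L^2(\RN)\cap L^p(\RN)$. Since $t(u)=1$ and
$t'(u)[h]=-\frac2{(N+2)\rho^2}\irn uh\,dx$, the last quotient tends, as
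$\eps\to0^+$, to
\[
\irn u^{p-1}h\,dx+\big(\|u\|_p^p-Nm(\rho)\big)\,t'(u)[h]=\irn fh\,dx .
\]
This proves \eqref{vi}.

\smallskip
Next, define
\[
w(r):=-\frac1{r^{N-1}}\int_0^rs^{N-1}f(s)\,ds\quad\text{for }r>0,\qquad
w(0):=0,\qquad z:=\phi^{-1}\circ w .
\]
Since $|w(r)|\le r\|f\|_\infty$, both $w$ and $z$ are continuous on $[0,+\infty)$,
and $z(0)=0$. As $f\in L^N(\RN)$, H\"older's inequality shows that $w$ is bounded:
\[
|w(r)|\le\Big(\int_0^{+\infty}s^{N-1}|f(s)|^N\,ds\Big)^{1/N}<+\infty .
\]
Therefore $\sup|z|<1$.

\smallskip
\noindent{\sc Claim 2:} $u'=z$ on $[0,+\infty)$.

Fix $R>0$ and set
\[
v(r):=u(R)-\int_r^Rz(s)\,ds\quad\text{for }r\le R,\qquad
v(r):=u(r)\quad\text{for }r\ge R .
\]
Then $v\in\K$, because $\sup|z|<1$. We insert $v$ in \eqref{vi} and integrate by
parts, using $r^{N-1}f=-(r^{N-1}w)'$. There are no boundary terms, since $w(0)=0$
and $v(R)=u(R)$. Thus
\[
\int_0^R\big(\Phi(z)-\Phi(u')\big)r^{N-1}\,dr\ge\int_0^Rf\,(v-u)\,r^{N-1}\,dr
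=\int_0^Rw\,(z-u')\,r^{N-1}\,dr .
\]
As $w=\phi(z)$, this says that
\[
\int_0^R\Big[\Phi(u')-\Phi(z)-\phi(z)(u'-z)\Big]r^{N-1}\,dr\le0 .
\]
The bracket equals $\int_z^{u'}\big(\phi(\tau)-\phi(z)\big)\,d\tau$. Since $\phi$ is
strictly increasing, it is positive wherever $u'\ne z$, including the points where
$|u'|=1$. Hence $u'=z$ a.e.\ in $(0,R)$. The claim follows, because $R$ is
arbitrary, $u$ is Lipschitz and $z$ is continuous.

\smallskip
We can now read off the conclusions. By Claim 2 and $z(0)=0$, we have
$u\in\cC^1(\RN)$ and $\|\n u\|_\infty=\sup|z|<1$. Moreover $\phi(u')=w$, that is,
\[
a(|\n u|^2)\n u=w(|x|)\frac x{|x|}=-x\int_0^1s^{N-1}f(sx)\,ds .
\]
Since $p>2$, we have $f\in\cC^1(\RN)$, so this vector field is of class $\cC^1$ on
$\RN$. Its divergence is $r^{1-N}(r^{N-1}w)'=-f$ for $x\neq0$, and by continuity it
equals $-f$ at the origin too. This is the equation in \eqref{P}.

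Because $a(|\n u|^2)$ is bounded, the vector field lies in $L^2$, as does $f$. By
density, the equation can be tested with any function in $H^1(\RN)$. By Lemma
\ref{decay}, $u$ vanishes at infinity. Finally, $u$ and $\n u$ belong to
$L^2\cap L^\infty$. Hence $u\in H^1(\RN)\cap W^{1,q}(\RN)$ for every
$q\in[2,+\infty)$, and cutting off and mollifying shows that $u\in\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{negative}, $m(\rho)<0$. Lemma \ref{attained} gives a nonnegative
radial minimizer, and by Proposition \ref{solves} it is the required solution.
\end{proof}

\begin{remark}
Although the proof does not need it, the solution minimizes $I$ among nonradial
functions too. In \cite[Section 4]{BMP} this is obtained under an additional
condition on the truncation. We use the P\'olya-Szeg\H{o} inequality, see
\cite{AL,BGGK}: if $v\in H^1(\RN)$ and $v^*$ is the symmetric decreasing
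rearrangement of $|v|$, then $v^*\in H^1(\RN)$ and
$\irn G(|\n v^*|)\,dx\le\irn G(|\n v|)\,dx$ for every convex
$G:[0,+\infty)\to[0,+\infty)$ with $G(0)=0$.

Let $v$ be any $1$-Lipschitz function with $\|v\|_2=\rho$ and $\Psi(v)<+\infty$.
Take $G(\tau)=\int_0^\tau\min\{\phi(s),k\}\,ds$, where $\phi:=+\infty$ on
$[1,+\infty)$, and let $k\to+\infty$. Monotone convergence gives $|\n v^*|\le1$
a.e.\ and $\Psi(v^*)\le\Psi(v)$. Thus $v^*\in\K_\rho$ and
$I(v)\ge I(v^*)\ge m(\rho)$. For $v=u$ this shows that $u^*$ is a minimizer as
well, so the solution may be chosen radially nonincreasing.
\end{remark}

\section{\texorpdfstring{Problem \eqref{P} in the $L^2$-critical and supercritical cases}
{The critical and supercritical cases}}\label{super}

Here the negativity of $m(\rho)$ comes from the dilation \eqref{scale}.

\begin{proof}[Proof of Theorem \ref{large}]
Fix $v\in\K_1$ and choose $t_0>0$ with $t_0^p\|v\|_p^p\ge p\Psi(v)$. If
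$\rho>\rho_0:=t_0^{(N+2)/2}$, then \eqref{scale} with $t=\rho^{2/(N+2)}>t_0$ gives
$m(\rho)<0$. Lemma \ref{attained} and Proposition \ref{solves} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPR} H. Abdel Hamid, J.C. Chata Ortiz, F. Petitta, J.D. Rossi,
{\em Gradient constraints, Born-Infeld, and maximal surfaces via superposition of
infinitely many $p$-Laplacians}, arXiv:2609.28288.

\bibitem{AL} F.J. Almgren, E.H. Lieb,
{\em Symmetric decreasing rearrangement is sometimes continuous},
J. Amer. Math. Soc. {\bf 2} (1989), 683--773.

\bibitem{BMP} L. Baldelli, J. Mederski, A. Pomponio,
{\em Normalized solutions to Born-Infeld and quasilinear problems},
arXiv preprint, December 2023; journal version in J. Differential Equations
{\bf 444} (2025), 113595. Numbering refers to the preprint.

\bibitem{BS} R. Bartnik, L. Simon,
{\em Spacelike hypersurfaces with prescribed boundary values and mean curvature},
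Comm. Math. Phys. {\bf 87} (1982), 131--152.

\bibitem{BJM} C. Bereanu, P. Jebelean, J. Mawhin,
{\em Variational methods for nonlinear perturbations of singular $\phi$-Laplacians},
Rend. Lincei Mat. Appl. {\bf 22} (2011), 89--111.

\bibitem{BGGK} G. Bianchi, R.J. Gardner, P. Gronchi, M. Kiderlen,
{\em The P\'olya-Szeg\H{o} inequality for smoothing rearrangements},
J. Funct. Anal. {\bf 287} (2024), 110422.

\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski,
{\em Ground state solutions to the nonlinear Born-Infeld problem},
arXiv:2512.19566.

\bibitem{BDP} D. Bonheure, P. d'Avenia, A. Pomponio,
{\em On the electrostatic Born-Infeld equation with extended charges},
Comm. Math. Phys. {\bf 346} (2016), 877--906.

\bibitem{BDD} D. Bonheure, C. De Coster, A. Derlet,
{\em Infinitely many radial solutions of a mean curvature equation in
Lorentz-Minkowski space},
Rend. Istit. Mat. Univ. Trieste {\bf 44} (2012), 259--284.

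\bibitem{BI} M. Born, L. Infeld,
{\em Foundations of the new field theory},
Proc. Roy. Soc. London Ser. A {\bf 144} (1934), 425--451.

\bibitem{BM} H. Brezis, J. Mawhin,
{\em Periodic solutions of the forced relativistic pendulum},
Differential Integral Equations {\bf 23} (2010), 801--810.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari,
{\em Compactness via monotonicity in nonsmooth critical point theory, with
application to Born-Infeld type equations}, arXiv:2406.14853.

\bibitem{LZ} T. Liu, R. Zhang,
{\em Minimizers and weak solutions for singular Born-Infeld type functionals},
arXiv:2607.17794.

\bibitem{MP} J. Mederski, A. Pomponio,
{\em Born-Infeld problem with general nonlinearity},
J. Differential Equations {\bf 370} (2023), 470--497.

\bibitem{MZ1} J. Mederski, X. Zeng,
{\em Normalized ground state solutions to the nonlinear Born-Infeld problem},
arXiv:2611.18361.

\bibitem{MZ2} J. Mederski, X. Zeng,
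{\em Normalized ground states for the nonlinear Born-Infeld problem with
Sobolev-critical and supercritical growth}, arXiv:2611.33502.

\bibitem{S} W.A. Strauss,
{\em Existence of solitary waves in higher dimensions},
Comm. Math. Phys. {\bf 55} (1977), 149--162.

\bibitem{Sz} A. Szulkin,
{\em Minimax principles for lower semicontinuous functions and applications to
nonlinear boundary value problems},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 3} (1986), 77--109.

\bibitem{W} M.I. Weinstein,
{\em Nonlinear Schr\"odinger equations and sharp interpolation estimates},
Comm. Math. Phys. {\bf 87} (1983), 567--576.

\end{thebibliography}

\end{document}
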